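# The ribbon resolution and the determinants of Giambelli and Hamel–Goulden

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Jacobi–Trudi determinant is the Euler characteristic of a resolution of a Specht module by modules induced from rows. We construct such a resolution for Giambelli's determinant of hooks, and more generally for every Hamel–Goulden determinant of ribbons. As in Grime's hook fusion procedure, we attach one spectral parameter to each ribbon. The resulting families of induced modules determine all the terms of the resolution. The construction works for quiver Hecke algebras over any field, and extends to all homogeneous simple modules in types $A$, $D$ and $E$. We also show that in type $A$ it fails for every convex order which does not come from a cutting strip.

## 1 Introduction

A Schur function can be written as a determinant in many ways. The Jacobi–Trudi identities cut a Young diagram into rows or columns, Giambelli's identity cuts it into principal hooks, and that of Lascoux and Pragacz [LP] cuts it into rim ribbons. In 1995 Hamel and Goulden [HG] gave a determinant for every outside decomposition of a skew diagram, which contains all of these.

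For rows and columns the alternating signs have a homological explanation. Zelevinsky [Z] and Akin [Ak] obtained an exact complex from the Bernstein–Gelfand–Gelfand resolution, and Suzuki [S] constructed it for the degenerate affine Hecke algebra. We consider the problem of finding such a complex for the other determinants.

Complexes lifting identities for diagrams which are themselves ribbons appear in [APPRV] and [V]. The resolutions of [BNS] have Specht modules as their terms and lift different identities. Recent work on Hamel–Goulden matrices gives flagged formulas [AY] and the Schur positivity of Temperley–Lieb immanants for a class of these matrices [NP]. To our knowledge the problem has remained open even for Giambelli's determinant, although we have not seen it stated as a formal conjecture. We solve it for all outside decompositions.

Our starting point is Grime's hook fusion procedure [G]. There the boxes of each principal hook share one spectral parameter. This gives a family of induced modules, from which the irreducible module is singled out when the parameters coincide. We form such a family for every collection of ribbons and compute all its extension groups with the irreducible module. The group of degree zero singles out the irreducible module, and the higher groups supply the rest of the determinant.

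In Section 2 we recall the determinants and the standard modules of quiver Hecke algebras. The latter, taken from [BKM], [Ka] and [Mc], are the precise form of our families.

In Section 3 we state and prove the main results, Theorems 3.1 and 3.3. The principle that concentrated extension groups give a resolution is familiar from Kostant modules in category $\mathcal O$, see [BH].

In Section 4 we pass to degenerate affine Hecke algebras, symmetric groups and Schur functors. In Section 5 we prove a converse.

## 2 Background

### 2.1 Ribbon determinants

The box in row $i$ and column $j$ has content $j-i$. A *cutting strip* $\Theta$ is an infinite ribbon with one box of each content. Its *step* $c$ leads from content $c-1$ to content $c$, and is either *horizontal* (east) or *vertical* (north). Write $\Theta[a,b)$ for the part with contents $a,\dots,b-1$.

The diagonal translates of $\Theta$ cut a skew diagram $D=\lambda/\mu$ into connected ribbons $\theta_1,\dots,\theta_m$, where $\theta_i$ has shape $\Theta[a_i,b_i)$. Every outside decomposition arises in this way [CYY].

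**Theorem 2.1 (Hamel–Goulden).** *We have $s_D=\det\,[\,s_{\Theta[a_i,b_j)}\,]_{i,j=1}^m$, where an entry is $1$ if $a_i=b_j$ and $0$ if $a_i>b_j$.*

### 2.2 Quiver Hecke algebras

Let $Q$ be a quiver of type $A$, $D$ or $E$ with vertex set $I$ and simple roots $\alpha_i$. Its Euler form is
$$\langle\beta,\gamma\rangle=\sum_i\beta_i\gamma_i-\sum_{i\to j}\beta_i\gamma_j ,$$
and we put $(\beta,\gamma)=\langle\beta,\gamma\rangle+\langle\gamma,\beta\rangle$.

Fix any field $\Bbbk$. For a sum $\alpha$ of $n$ simple roots, let $R_\alpha$ be the quiver Hecke algebra [KL], [Ro]. It is generated by idempotents $e(\mathbf j)$, one for each word $\mathbf j\in I^n$ of weight $\alpha$, together with elements $x_k$ and $\psi_k$. Here $x_k$ has degree $2$, while $\psi_ke(\mathbf j)$ has degree $-(\alpha_{j_k},\alpha_{j_{k+1}})$ and exchanges the letters $j_k$ and $j_{k+1}$.

Modules are graded, and $qM$ denotes $M$ shifted up by one. The spaces $\operatorname{Hom}$ and $\operatorname{Ext}$ include all degrees, but maps in exact sequences have degree zero. We call $\mathbf j$ a *word of $M$* if $e(\mathbf j)M\ne0$, and we write $P(\mathbf j)=R_\alpha e(\mathbf j)$.

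The induction product $M\circ N$ is exact in each variable and is left adjoint to restriction. Its character is the shuffle product of the characters, and $P(\mathbf j)\circ P(\mathbf j')=P(\mathbf j\mathbf j')$. Finite-dimensional modules have a duality $*$, and $(M\circ N)^*\cong N^*\circ M^*$ up to shift [LV].

A module is *homogeneous* if it is concentrated in degree zero. Homogeneous simple modules are self-dual.

In type $A$ we take $I$ to be an interval of integers, so that the positive roots are
$$[a,b)=\alpha_a+\dots+\alpha_{b-1}.$$
A skew diagram $D$ with contents in $I$ has a homogeneous simple module $L(D)$ [KR]. Its words are the content sequences of the standard tableaux of shape $D$, each with multiplicity one.

### 2.3 Modules with spectral parameters

A total order $\succ$ on the positive roots is *convex* if $\beta\succ\beta+\gamma\succ\gamma$ whenever $\beta\succ\gamma$ and $\beta+\gamma$ is a root. A *Kostant partition* of $\alpha$ is a sequence of positive roots $\pi=(\beta_1\succeq\dots\succeq\beta_l)$ with sum $\alpha$.

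A convex order determines a self-dual simple module $L(\beta)$ for every positive root $\beta$. It also determines a module $\Delta(\beta)$ with an injective endomorphism $z$ of degree $2$ whose cokernel is $L(\beta)$. Put
$$L_\pi=L(\beta_1)\boxtimes\dots\boxtimes L(\beta_l),\qquad \Delta_\pi=\Delta(\beta_1)\boxtimes\dots\boxtimes\Delta(\beta_l).$$
Let $\bar\Delta(\pi)$ and $\Delta(\pi)$ be the modules induced from these, and let $\bar\nabla(\pi)=\bar\Delta(\pi)^*$. Write $\operatorname{Res}_\pi$ for restriction to $R_{\beta_1}\otimes\dots\otimes R_{\beta_l}$.

Thus $\Delta(\pi)$ is a family with one parameter $z_k$ for each root, and $\bar\Delta(\pi)$ is its fibre at $z_1=\dots=z_l=0$. For principal hooks this is the formal counterpart of the family in [G].

The following facts are in [Mc] and [BKM, §§2–4]. In particular, (iii) and (v) come from Theorems 3.12 and 4.10 of [BKM].

**Theorem 2.2 (McNamara, Brundan–Kleshchev–McNamara).**

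(i) *If $\operatorname{Res}_{\gamma,\gamma'}L(\beta)\neq0$, then $\gamma$ is a sum of roots $\preceq\beta$ and $\gamma'$ is a sum of roots $\succeq\beta$.*

(ii) *Each $\bar\Delta(\pi)$ has a simple head $L(\pi)$. Up to shift these are all the simple modules, without repetition. The composition factors of $\operatorname{Res}_\pi\bar\Delta(\pi)$ are shifts of $L_\pi$.*

(iii) *$\operatorname{Ext}^i(\Delta(\pi),\bar\nabla(\pi'))=0$ unless $i=0$ and $\pi=\pi'$. If $\pi$ has distinct parts, then $\operatorname{Hom}(\Delta(\pi),\bar\nabla(\pi))$ is $\Bbbk$, in degree zero.*

(iv) *If $\pi$ has a repeated part, then $\Delta(\pi)$ is a direct sum of shifts of one module, and at least two different shifts occur.*

(v) *We have $\Delta(\alpha_i)=P(i)$. Every other positive root $\alpha$ has a minimal pair $\beta\succ\gamma$ of roots with sum $\alpha$. No Kostant partition of $\alpha$ other than $(\alpha)$ has all its parts strictly between $\gamma$ and $\beta$, and there is an exact sequence*
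$$0\to q\,\Delta(\beta)\circ\Delta(\gamma)\to\Delta(\gamma)\circ\Delta(\beta)\to\Delta(\alpha)\to0 .$$

In type $A$ the modules $L(\beta)$ are ribbons. This is well known (compare [Mu]), and we include the argument to fix conventions.

**Lemma 2.3.** *The module $L([a,b))$ belongs to the ribbon whose step $c$ is vertical exactly when $[a,c)\succ[c,b)$.*

**Proof.** There are $2^{b-a-1}$ ribbons of weight $[a,b)$ and equally many Kostant partitions. So every simple module of this weight belongs to a ribbon. If step $c$ of $L([a,b))$ is horizontal, then $\operatorname{Res}_{[a,c),[c,b)}$ does not kill this module. By Theorem 2.2(i) and convexity, $[a,c)\prec[c,b)$. A vertical step gives the opposite inequality in the same way. ∎

Let $V_\beta$ be the indecomposable complex representation of $Q$ with dimension vector $\beta$. An order is *adapted* to $Q$ if $\operatorname{Hom}(V_\beta,V_\gamma)=0=\operatorname{Ext}^1(V_\gamma,V_\beta)$ whenever $\beta\succ\gamma$. Adapted orders exist and are convex [Ri]. They satisfy
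$$\langle\beta,\gamma\rangle\le0\le\langle\gamma,\beta\rangle\quad\text{for }\beta\succ\gamma,\qquad\langle\beta,\beta\rangle=1.\tag{1}$$

To a cutting strip $\Theta$ we attach the quiver with an arrow $c-1\to c$ if step $c$ is vertical, and $c\to c-1$ if it is horizontal. For an adapted order, (1) gives
$$[a,c)\succ[c,b)\iff\text{step }c\text{ of }\Theta\text{ is vertical}.\tag{2}$$
Hence $L([a,b))=L(\Theta[a,b))$.

## 3 The ribbon resolution

Fix $D$ and $\Theta$ as in Section 2.1, and an order adapted to the quiver of $\Theta$. We shall see in Lemma 3.10 that the $a_i$ are distinct, as are the $b_i$.

Call $w\in S_m$ *admissible* if $a_i\le b_{w(i)}$ for all $i$. The nonzero roots $[a_i,b_{w(i)})$ then form a Kostant partition $\pi_w$, which determines $w$. Put $M_w=\bar\Delta(\pi_w)$. This is the product of the ribbon modules $L(\Theta[a_i,b_{w(i)}))$, taken in decreasing order.

To place $M_w$ in the complex we use two total orders on $\mathbb Z$.

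- The *start order* lists the horizontal steps decreasingly, then the vertical steps increasingly.
- The *end order* lists the vertical steps increasingly, then the horizontal steps decreasingly.

So for $x<y$,
$$\begin{aligned}y\text{ precedes }x\text{ in the start order}&\iff\text{step }y\text{ is horizontal},\\ y\text{ precedes }x\text{ in the end order}&\iff\text{step }x\text{ is horizontal}.\end{aligned}\tag{3}$$

A pair $\{i,j\}$ is *discordant* if the start order of $a_i,a_j$ disagrees with the end order of $b_{w(i)},b_{w(j)}$. It is *separated* if $b_{w(i)}<a_j$ or $b_{w(j)}<a_i$. Let $\operatorname{inv}(w)$ be the number of discordant pairs which are not separated.

**Theorem 3.1.** *Over any field there is a finite exact sequence*
$$\cdots\to C_2\to C_1\to C_0\to L(D)\to0,\qquad C_k=\bigoplus_{w\text{ admissible},\ \operatorname{inv}(w)=k}q^kM_w .$$
*Moreover $C_0=M_1$ and $(-1)^{\operatorname{inv}(w)}=\operatorname{sgn}w$.*

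We call this the *ribbon resolution*. Its terms are the nonzero terms of the determinant in Theorem 2.1, each occurring once.

**Example 3.2.** Let $\lambda=(u_1,\dots,u_m\,|\,v_1,\dots,v_m)$ in Frobenius notation, and let step $c$ be vertical exactly when $c\le0$. The ribbons are the principal hooks, with $a_i=-v_i$ and $b_i=u_i+1$. Every $w$ is admissible, and $\operatorname{inv}(w)$ is the length $\ell(w)$. So we obtain a resolution of length $\binom m2$ for Giambelli's determinant.

For $\lambda=(3,3,2)$ it is
$$0\to q\,L(3,1)\circ L(2,1,1)\to L(3,1,1)\circ L(2,1)\to L(3,3,2)\to0,$$
with dimensions $630$, $672$ and $42$. ∎

We shall deduce Theorem 3.1 from a statement which holds in all three types. Fix an order adapted to $Q$. For a word $\mathbf j$ and a Kostant partition $\pi$, put
$$\tau(\mathbf j)=-\sum_{r<s}\langle\alpha_{j_r},\alpha_{j_s}\rangle,\qquad \kappa(\pi)=-\sum_{\beta_r\succ\beta_s}\langle\beta_r,\beta_s\rangle\ \ge0 ,$$
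where the second sum is over pairs of positions in $\pi$.

On a homogeneous module, $\psi_ke(\mathbf j)$ acts by zero unless $j_k$ and $j_{k+1}$ are distinct and not joined in $Q$. Exchanging such letters preserves $\tau$. Hence $\tau$ takes a single value $\tau(L)$ on the words of a homogeneous simple module $L$.

**Theorem 3.3.** *Let $L$ be a homogeneous simple module of type $A$, $D$ or $E$. Then $\operatorname{Ext}^k(\Delta(\pi),L)=0$ unless $k=\tau(L)-\kappa(\pi)$. If $m_\pi$ denotes the dimension of the remaining group, there is a finite exact sequence*
$$\cdots\to C_1\to C_0\to L\to0,\qquad C_k=\bigoplus_{\kappa(\pi)=\tau(L)-k}q^k\bar\Delta(\pi)^{\oplus m_\pi}.$$

### 3.1 Proof of the resolution for homogeneous modules

**Lemma 3.4.** *A minimal pair $\beta\succ\gamma$ satisfies $\langle\beta,\gamma\rangle=-1$ and $\langle\gamma,\beta\rangle=0$.*

**Proof.** The two numbers have sum $-1$. In type $A$ the supports of $\beta$ and $\gamma$ are adjacent intervals, and the claim follows from (1). In general it suffices to show that $\dim\operatorname{Ext}^1(V_\beta,V_\gamma)\le1$.

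Let $\alpha=\beta+\gamma$. The orbit of $V_\alpha$ in the space of representations of dimension $\alpha$ is open. Its stabiliser is $\mathbb C^\times$, so it is affine. Its complement is therefore the zero set of a semi-invariant polynomial $f$.

Restrict $f$ to the block triangular representations with submodule $V_\gamma$ and quotient $V_\beta$. Since $f$ is invariant under the block unipotent group, we obtain a polynomial on $\operatorname{Ext}^1(V_\beta,V_\gamma)$ which vanishes at $0$. If this space has dimension at least $2$, the polynomial has another zero. This is a nonsplit extension with decomposable middle term.

As the extension does not split, each indecomposable summand $X$ of the middle term has nonzero maps $V_\gamma\to X\to V_\beta$, neither of which is an isomorphism. So the dimension vector of $X$ lies strictly between $\gamma$ and $\beta$. This contradicts Theorem 2.2(v). ∎

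The next resolution is the iterated mapping cone considered in [BKM, §4]. What we need is that, for an adapted order, the position of each term is given by $\tau$.

**Lemma 3.5.** *For each positive root $\beta$ there is a finite list $\mathcal W(\beta)$ of words such that $\Delta(\beta)$ has a projective resolution with $i$-th term*
$$\bigoplus_{\mathbf j\in\mathcal W(\beta),\ \tau(\mathbf j)=i}q^iP(\mathbf j).$$
*In type $A$ the list contains exactly one word of each ribbon of weight $\beta$.*

**Proof.** For a simple root take the word of length one. Let $\beta\succ\gamma$ be a minimal pair for $\alpha$. We let $\mathcal W(\alpha)$ consist of all $\mathbf j'\mathbf j$ and $\mathbf j\mathbf j'$ with $\mathbf j\in\mathcal W(\beta)$ and $\mathbf j'\in\mathcal W(\gamma)$. By Lemma 3.4,
$$\tau(\mathbf j'\mathbf j)=\tau(\mathbf j)+\tau(\mathbf j'),\qquad\tau(\mathbf j\mathbf j')=\tau(\mathbf j)+\tau(\mathbf j')+1.$$

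Products of the resolutions of $\Delta(\beta)$ and $\Delta(\gamma)$ resolve the first two modules in Theorem 2.2(v). Lift the injection to a chain map and take its cone. The terms $P(\mathbf j\mathbf j')$ move up by one in both position and degree, as required.

In type $A$, the two concatenations give the two ways of joining a ribbon of weight $\beta$ to a ribbon of weight $\gamma$. ∎

Call a finite-dimensional module $N$ *pure of level $t$* if, for every $\pi$, the group $\operatorname{Ext}^i(\Delta(\pi),N)$ vanishes unless $i=t-\kappa(\pi)$, and is then concentrated in degree $-i$. By Theorem 2.2(iv), all these groups vanish when $\pi$ has a repeated part.

**Proposition 3.6.** *A homogeneous simple module $L$ is pure of level $\tau(L)$, and*
$$m_\pi=\sum\dim e(\mathbf j^1\cdots\mathbf j^l)L,\tag{4}$$
*where the sum is over $\mathbf j^r\in\mathcal W(\beta_r)$, $r=1,\dots,l$.*

**Proof.** The product of the resolutions in Lemma 3.5 resolves $\Delta(\pi)$. Its $i$-th term is the sum of the modules $q^iP(\mathbf j)$ for the concatenations $\mathbf j=\mathbf j^1\cdots\mathbf j^l$ with
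$$i=\sum_r\tau(\mathbf j^r)=\tau(\mathbf j)+\sum_{r<s}\langle\beta_r,\beta_s\rangle .$$

Now $\operatorname{Hom}(q^iP(\mathbf j),L)=q^{-i}e(\mathbf j)L$, which is zero unless $\tau(\mathbf j)=\tau(L)$. So the complex computing $\operatorname{Ext}$ is nonzero in at most one position $i$, where it lies in degree $-i$. This gives (4).

If $\pi$ has distinct parts, that position is $\tau(L)-\kappa(\pi)$. Otherwise the group is zero by Theorem 2.2(iv). ∎

To build a complex from these groups we must compare $\kappa$ with restriction. The following proof imitates the Hom order on representations of quivers [Bo]. For a geometric treatment in characteristic zero see [Ka].

**Proposition 3.7.** *If $\operatorname{Res}_\pi L(\pi')\ne0$, then $\pi=\pi'$ or $\kappa(\pi)<\kappa(\pi')$.*

**Proof.** Write $\pi=(\beta_r)$, $\pi'=(\beta'_s)$ and $x_+=\max(x,0)$. Let $U$ be a set of positive roots closed upwards under $\succ$. Let $\phi$ be a linear function which is nonnegative on $U$ and nonpositive on the other positive roots. We claim that
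$$\sum_r\phi(\beta_r)_+\le\sum_s\phi(\beta'_s)_+.\tag{5}$$

Some word of $\bar\Delta(\pi')$ has an initial segment of weight $\gamma=\sum_{\beta_r\in U}\beta_r$, and $\phi(\gamma)$ is the left side of (5). This word is a shuffle. Hence $\gamma=\sum_s\gamma_s$, where $\gamma_s$ is the weight of an initial segment of a word of $L(\beta'_s)$.

We apply Theorem 2.2(i). If $\beta'_s\notin U$, then $\phi(\gamma_s)\le0$. If $\beta'_s\in U$, then $\phi(\beta_s'-\gamma_s)\ge0$. In both cases $\phi(\gamma_s)\le\phi(\beta'_s)_+$, which proves (5).

Put $h(\beta,\gamma)=\langle\beta,\gamma\rangle_+$, and extend $h$ additively over the parts of Kostant partitions. By (1), for any positive root $\xi$ we may take $\phi=\langle\xi,\cdot\rangle$ or $\phi=-\langle\cdot,\xi\rangle$ in (5). Since $x_+=x+(-x)_+$, and $\pi$ and $\pi'$ have the same sum $\alpha$, we obtain
$$h(\xi,\pi)\le h(\xi,\pi'),\qquad h(\pi,\xi)\le h(\pi',\xi).$$
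Summing over the parts $\xi$ of $\pi$ or of $\pi'$ gives
$$h(\pi,\pi)\le h(\pi,\pi')\le h(\pi',\pi'),\qquad h(\pi,\pi)\le h(\pi',\pi)\le h(\pi',\pi').$$
As $h(\pi,\pi)=\langle\alpha,\alpha\rangle+\kappa(\pi)$, it follows that $\kappa(\pi)\le\kappa(\pi')$.

If equality holds, then $h(\xi,\pi)=h(\xi,\pi')$ for every root $\xi$ occurring in $\pi$ or $\pi'$. The matrix of $h$ on this set of roots is unitriangular by (1). Therefore $\pi=\pi'$. ∎

**Proposition 3.8.** *Let $N$ be pure of level $t$, and put $n_\pi=\dim\operatorname{Hom}(\Delta(\pi),N)$. There is an exact sequence*
$$0\to N\to\bigoplus_{\kappa(\pi)=t}\bar\nabla(\pi)^{\oplus n_\pi}\to N'\to0$$
*such that $\operatorname{Ext}^i(\Delta(\pi),N')\cong\operatorname{Ext}^{i+1}(\Delta(\pi),N)$ for all $\pi$ and all $i\ge0$. In particular $qN'$ is pure of level $t-1$.*

**Proof.** Suppose $N\neq0$, and choose a composition factor $L(\pi)$ with $\kappa(\pi)$ maximal. By Proposition 3.7 and Theorem 2.2(ii), the module $\operatorname{Res}_\pi N$ is nonzero and all its composition factors are shifts of $L_\pi$. Hence
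$$\operatorname{Hom}(\Delta(\pi),N)=\operatorname{Hom}(\Delta_\pi,\operatorname{Res}_\pi N)\ne0,$$
and purity gives $\kappa(\pi)=t$. So every composition factor of $N$ has $\kappa\le t$.

Now take any $\pi$ with $\kappa(\pi)=t$. By Proposition 3.7 again, all composition factors of $\operatorname{Res}_\pi N$ are shifts of $L_\pi$. Theorem 2.2(iii) for single roots and the Künneth formula give $\operatorname{Hom}(\Delta_\pi,L_\pi)=\Bbbk$ and $\operatorname{Ext}^1(\Delta_\pi,L_\pi)=0$. Therefore $\operatorname{Res}_\pi N$ has length $n_\pi$.

The space $\operatorname{Hom}(\Delta_\pi,\operatorname{Res}_\pi N)$ lies in degree zero, so the parameters $z_1,\dots,z_l$ act on it by zero. Every map in it thus factors through the fibre $L_\pi$. It follows that
$$\operatorname{Res}_\pi N\cong L_\pi^{\oplus n_\pi}.$$

By duality and adjunction, $\operatorname{Hom}(N,\bar\nabla(\pi))=\operatorname{Hom}(\operatorname{Res}_\pi N,L_\pi)$. The isomorphisms just found therefore define a map $\iota$ from $N$ to the direct sum in the statement.

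For $\kappa(\pi)=t$, the map $\operatorname{Res}_\pi\iota$ is injective by construction. So $\operatorname{Hom}(\Delta(\pi),\iota)$ is injective, and it is bijective because both spaces have dimension $n_\pi$, by Theorem 2.2(iii). For every other $\pi$ both spaces are zero.

Consequently no $\Delta(\pi)$ has a nonzero map to $\ker\iota$. Every simple module is a quotient of a shift of some $\Delta(\pi)$, so $\ker\iota=0$. The long exact sequence and Theorem 2.2(iii) now give the statement about $N'$. ∎

**Proof of Theorem 3.3.** Start with $L$, which is pure by Proposition 3.6, and apply Proposition 3.8 repeatedly. The process ends, because a pure module of negative level receives no nonzero map from any $\Delta(\pi)$ and is therefore zero.

Splicing the short exact sequences gives $0\to L\to C^0\to C^1\to\cdots$, where $C^k$ is the sum of the modules $q^{-k}\bar\nabla(\pi)^{\oplus m_\pi}$ with $\kappa(\pi)=\tau(L)-k$. Now dualise. ∎

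This resolution is minimal. By Theorem 2.2(iii), the dual of any resolution of $L$ by finite sums of shifts of the modules $\bar\Delta(\pi)$ computes $\operatorname{Ext}^k(\Delta(\pi),L)$. Its $k$-th term must therefore contain our $C_k$ as a summand. The differentials above are defined by adjunction, and we do not give closed formulas for them.

**Example 3.9.** Take $D_4$ with all arrows directed towards the central vertex $0$. Let $L$ be the homogeneous module of dimension $6$ with the word $01230$. Here $\tau(L)=2$, and the terms $C_0,C_1,C_2$ have dimensions $30$, $60$ and $36$. The last term consists of two copies of the module of the highest root, so multiplicities greater than one do occur outside type $A$. ∎

### 3.2 Proof of the ribbon resolution

It remains to find $m_\pi$ and $\tau(L)-\kappa(\pi)$ when $L=L(D)$.

Represent a partition $\nu$ by beads at the positions $\nu_i-i+1$. The empty positions are then the numbers $j-\nu'_j$. Adding a box of content $c$ moves a bead from $c$ to $c+1$. A skew diagram $\rho/\nu$ has weight $[a,b)$ exactly when $\rho$ is obtained from $\nu$ by moving a bead from $a$ to an empty position $b$, and it is then a ribbon [Mac, I.1].

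Call a position $c$ *relevant* if $D$ has a box of content $c-1$ or $c$. Put $A=\{a_i\}$ and $B=\{b_i\}$.

**Lemma 3.10.** *The $a_i$ are distinct, the $b_i$ are distinct, and all of them are relevant. Let $c$ be relevant.*

(i) *If step $c$ is horizontal, then $c\in A$ exactly when $c$ is occupied in $\mu$, and $c\in B$ exactly when $c$ is occupied in $\lambda$.*

(ii) *If step $c$ is vertical, then $c\in A$ exactly when $c$ is empty in $\lambda$, and $c\in B$ exactly when $c$ is empty in $\mu$.*

**Proof.** Let step $c$ be horizontal. A ribbon starts at a box of content $c$ exactly when that box is the first in its row of $D$. A ribbon ends at a box of content $c-1$ exactly when that box is the last in its row. For row $i$ these conditions say $c=\mu_i-i+1$ and $c=\lambda_i-i+1$ respectively, and each holds for at most one $i$.

If row $i$ of $D$ is empty, put $c=\mu_i-i+1$. Higher rows have contents greater than $c$, and lower rows have contents less than $c-1$. So this position is not relevant. This proves (i), and the same argument with columns proves (ii). ∎

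**Proposition 3.11.** *We have $m_\pi=1$ if $\pi=\pi_w$ for an admissible $w$, and $m_\pi=0$ otherwise.*

**Proof.** By (4) and the last statement of Lemma 3.5, $m_\pi$ counts the chains
$$\mu=\nu^0\subset\dots\subset\nu^l=\lambda$$
in which $\nu^r/\nu^{r-1}$ has weight $\beta_r$. There is at most one such chain. It exists exactly when the bead moves $\beta_1,\dots,\beta_l$, performed in this order, leave every position with zero or one bead at all times.

Only relevant positions are involved. Suppose step $c$ is horizontal. By (2), all departures from $c$ precede all arrivals at $c$, and their net effect is fixed by $\mu$ and $\lambda$. So the condition at $c$ is that there is at most one departure, and none if $c$ is empty in $\mu$.

Suppose step $c$ is vertical. Then arrivals precede departures. The condition is that there is at most one arrival, and none if $c$ is occupied in $\mu$.

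By Lemma 3.10, in both cases the permitted numbers of departures and arrivals are as follows.

| position | (departures, arrivals) |
|---|---|
| $c\in A\setminus B$ | $(1,0)$ |
| $c\in B\setminus A$ | $(0,1)$ |
| $c\in A\cap B$ | $(1,1)$ or $(0,0)$ |
| any other $c$ | $(0,0)$ |

Adjoin the empty interval $[c,c)$ for each unused $c\in A\cap B$. The conditions then say precisely that the intervals match $A$ bijectively with $B$. ∎

**Proposition 3.12.** *The number $\kappa(\pi_w)+\operatorname{inv}(w)$ is the same for all admissible $w$. So is the number of discordant separated pairs.*

**Proof.** Separated pairs correspond bijectively to the pairs $(a,b)\in A\times B$ with $b<a$. By (3), such a pair is discordant exactly when steps $a$ and $b$ have different directions. Neither count depends on $w$, and a separated pair contributes nothing to $\kappa$.

It now suffices to show that every other pair of intervals $\beta,\gamma$ contributes exactly $1$ to $\kappa+\operatorname{inv}$. By (1), its contribution to $\kappa$ is $-\min(\langle\beta,\gamma\rangle,\langle\gamma,\beta\rangle)$. There are three cases.

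*(i)* One interval is $[c,c)$, and the other is $[a,b)$ with $a<c<b$. The contribution to $\kappa$ is $0$, and the pair is discordant by (3).

*(ii)* The intervals are $[a,c)$ and $[c,b)$ with $a<c<b$. The contribution to $\kappa$ is $1$, and the pair is not discordant by (3).

*(iii)* The intervals have nonempty intersection $[p,r)$. Let $x=1$ if $\beta$ precedes $\gamma$ in the start order, and $x=0$ otherwise. Define $y$ likewise using the end order.

The vertices and arrows inside $[p,r)$ together contribute $1$ to $\langle\beta,\gamma\rangle$. By (3), the arrow at step $p$ has its tail in $\beta$ and its head in $\gamma$ exactly when $x=1$. The arrow at step $r$ does so exactly when $y=1$. No other arrow contributes. Therefore
$$\langle\beta,\gamma\rangle=1-x-y=-\langle\gamma,\beta\rangle.$$
The contribution to $\kappa$ is $1$ if $x=y$, and $0$ if the pair is discordant. ∎

**Proof of Theorem 3.1.** We first check that $\operatorname{inv}(1)=0$. By case (ii) above, we need only consider two ribbons $\theta,\theta'$ of the decomposition which have a content in common. They lie on different translates of $\Theta$. We claim that the north-western one comes first in both orders.

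Suppose $\theta'$ starts later than $\theta$, at content $c$, so that $\theta$ has a box of content $c-1$. If step $c$ is horizontal, the box to the left of the first box of $\theta'$ lies north-west of all boxes of $D$ on its diagonal. So $\theta'$ is the north-western ribbon. If step $c$ is vertical, the box below the first box of $\theta'$ lies south-east of all boxes of $D$ on its diagonal. So $\theta$ is the north-western ribbon. Both cases agree with (3). The claim for the ends follows in the same way, from the box to the right of, or above, the last box of the ribbon which ends earlier.

By Theorem 3.3 and Proposition 3.11, the terms of the resolution are the $M_w$, each occurring once. By Proposition 3.12, $M_w$ is in position $\operatorname{inv}(w)+d$ for a constant $d$. The least position is $0$, and so is the least value of $\operatorname{inv}$. Hence $d=0$.

A module $\bar\Delta(\pi)$ occurs in $C_0$ only if $\operatorname{Hom}(\Delta(\pi),L(D))\neq0$. By Theorem 2.2(ii) and (iii) this holds for just one $\pi$, so $C_0=M_1$.

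Finally, the total number of discordant pairs is the length of $w$ after $A$ and $B$ have been relabelled in the start and end orders. By Proposition 3.12 it differs from $\operatorname{inv}(w)$ by a constant. Comparing with $w=1$ gives $(-1)^{\operatorname{inv}(w)}=\operatorname{sgn}w$. ∎

## 4 The ribbon resolution for symmetric groups

Let $H'_n$ be the degenerate affine Hecke algebra, generated by $\Bbbk S_n$ and commuting elements $y_1,\dots,y_n$. Suppose that $\Bbbk$ has characteristic $0$ or characteristic greater than $|I|$.

By [BK] and [Ro], the finite-dimensional $H'_n$-modules on which the $y_k$ have eigenvalues in $I$ form a category equivalent to that of finite-dimensional ungraded modules over the algebras $R_\alpha$ with nilpotent $x_k$, where $\alpha$ has height $n$. The equivalence respects induction. Let $S^D$ be the module corresponding to $L(D)$. Over $\mathbb C$ it is Cherednik's module [C], whose restriction to $S_n$ is the skew Specht module with Frobenius characteristic $s_D$.

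**Corollary 4.1.** *The $H'_n$-module $S^D$ has a finite resolution with $k$-th term*
$$\bigoplus_{\operatorname{inv}(w)=k}\operatorname{Ind}\ \bigotimes_{i=1}^m S^{\Theta[a_i,b_{w(i)})},$$
*where $w$ is admissible and the factors are ordered as in $M_w$. It restricts to a resolution of $S_n$-modules. For a complex vector space $V$, the skew Schur module $\mathbb S_DV$ has a $GL(V)$-equivariant resolution with $k$-th term*
$$\bigoplus_{\operatorname{inv}(w)=k}\ \bigotimes_{i=1}^m\mathbb S_{\Theta[a_i,b_{w(i)})}V.$$

**Proof.** Apply the equivalence to Theorem 3.1. Restriction to $S_n$ turns induction into induction from Young subgroups. Over $\mathbb C$, the functor $V^{\otimes n}\otimes_{S_n}-$ is exact and turns these induced modules into tensor products. ∎

We make no claim for symmetric groups in smaller characteristic.

Taking Euler characteristics recovers Theorem 2.1. Exactness also gives a sign to the error in each truncation of the determinant.

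**Corollary 4.2.** *For every $k\ge0$ the symmetric function*
$$(-1)^k\Big(\sum_{\operatorname{inv}(w)\le k}\operatorname{sgn}w\prod_{i=1}^m s_{\Theta[a_i,b_{w(i)})}\ -\ s_D\Big),$$
*where the sum is over admissible $w$, is Schur positive.*

**Proof.** It is the Frobenius characteristic of the kernel of the map leaving the $k$-th term of the resolution. ∎

## 5 Other convex orders

By Lemma 2.3, every convex order in type $A$ assigns a ribbon to each root. These ribbons need not be parts of a single strip. We now show that the restriction to cutting strips is necessary.

**Theorem 5.1.** *Let $\succ$ be a convex order of type $A$. Suppose there is no cutting strip $\Theta$ such that $L([a,b))=L(\Theta[a,b))$ for all roots. Then the module of some ribbon is not the cokernel of any map between finite direct sums of shifts of the modules $\bar\Delta(\pi)$.*

**Proof.** Let $\Theta$ have the same step $c$ as $L([c-1,c+1))$, for every $c$ where this is defined. Choose a root $[a,b)$ of least height with $L([a,b))\ne L(\Theta[a,b))$. Then $b-a\ge3$.

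For $T\subseteq\{a+1,\dots,b-1\}$, let $X_T$ be the module of the ribbon obtained from $\Theta[a,b)$ by changing the direction of the steps in $T$. Let $\pi_T$ be the Kostant partition obtained by cutting $[a,b)$ at $T$. We ignore shifts.

By the shuffle formula, the composition factors of $\bar\Delta(\pi_T)$ are the $2^{|T|}$ ribbons formed by joining its pieces, each occurring once. By adjunction its head is the join in which, of any two adjacent pieces, the larger under $\succ$ is filled first. By Lemma 2.3, the step of the head at a cut between $[x,c)$ and $[c,y)$ is therefore opposite to step $c$ of $L([x,y))$. By duality the socle is simple, and is the opposite join at every cut.

Write $L([a,b))=X_J$, where $J\neq\emptyset$. By the minimality of $[a,b)$, each $c\in J$ gives $L(\pi_{\{c\}})=X_\emptyset$. Theorem 2.2(ii) then forces $J=\{c\}$. Choose another step $c'$. We obtain the following table.

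| $T$ | head | socle | other factors |
|---|---|---|---|
| $\emptyset$ | $X_{\{c\}}$ | $X_{\{c\}}$ | none |
| $\{c\}$ | $X_\emptyset$ | $X_{\{c\}}$ | none |
| $\{c'\}$ | $X_{\{c'\}}$ | $X_\emptyset$ | none |
| $\{c,c'\}$ | $X_{\{c,c'\}}$ | $X_\emptyset$ | $X_{\{c\}},\ X_{\{c'\}}$ |

Let $K$ be the radical of $\bar\Delta(\pi_{\{c,c'\}})$. It has $X_{\{c\}}$ as a composition factor, but not as a submodule.

A nonzero map $\bar\Delta(\pi)\to K$ must come from one of the first three rows, since the head of $\bar\Delta(\pi)$ must be a factor of $K$. In each of those rows, $X_{\{c\}}$ either does not occur or is the socle. So $X_{\{c\}}$ is not a factor of the image. Hence $K$ is not a quotient of a sum of modules $\bar\Delta(\pi)$.

On the other hand, consider any surjection from such a sum onto $X_{\{c,c'\}}$. After a change of basis among the copies of $\bar\Delta(\pi_{\{c,c'\}})$, it is nonzero on just one summand. Its kernel therefore has $K$ as a direct summand. So $X_{\{c,c'\}}$ has no presentation of the required form. ∎
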